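\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\title{Sign changes at primes in the Sato--Tate conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The traces of Frobenius $a_E(p)$ of a non-CM elliptic curve $E/\QQ$ take each sign for half of the primes. The known lower bounds for the number of their sign changes with $p\le x$ have the form $x^\delta$, with a small unspecified $\delta>0$. We prove that for every $\eps>0$ this number exceeds $x^{4/5-\eps}$ for arbitrarily large $x$. In particular, there are infinitely many pairs of primes $p<p'\le p+p^{1/5+\eps}$ whose traces have opposite signs. Both results are unconditional, and they extend to non-CM newforms. The proof uses a sieve identity and the Sato--Tate distribution in place of a Vinogradov--Korobov zero-free region for $L(s,E)$, which is not known.
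\end{abstract}

\maketitle

\section{Introduction}

Consider an elliptic curve $E/\QQ$ that does not have complex multiplication (CM), and write $a_E(p)$ for its trace of Frobenius at $p$. By the Sato--Tate conjecture, now a theorem \cite{BGHT}, the numbers $a_E(p)/\sqrt p$ are equidistributed in $[-2,2]$ for the measure
\[
\mu_{ST}(du)=\frac1{2\pi}\sqrt{4-u^2}\,du .
\]
Each sign therefore occurs for half of the primes. Let $V_E(x)$ be the number of sign changes in the sequence $(a_E(p))_{p\le x}$, after its zero terms are deleted. If the signs at consecutive primes behave independently, then $V_E(x)\sim\pi(x)/2$.

Over all integers, the corresponding question is well understood: Matom\"aki and Radziwi\l\l{} \cite{MR15} proved that the Hecke eigenvalues of a holomorphic form of level one have a positive proportion of sign changes. Much less is known over the primes. Murty \cite{Mu}, using Moreno's work on the Hoheisel phenomenon \cite{Mo}, obtained $\gg x^\delta$ sign changes for some small $\delta>0$. Such a bound also follows from the short interval Sato--Tate theorem of Lemke Oliver and Thorner \cite{LT}.

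The exponent in these results is small because $L(s,E)$ is only known to have a zero-free region of classical width. A single zero $\beta+i\gamma$ with $1-\beta\asymp1/\log|\gamma|$ could make $a_E(p)$ correlate with $\cos(\gamma\log p)$ for all $p$ up to a fixed power of $|\gamma|$. For the same reason, strong zero density estimates for $\mathrm{GL}_2$, such as those of Cossaboom \cite{Co}, give cancellation over primes in short intervals only when a wider zero-free region is available, as it is in the CM case.

We show that such zeros cannot suppress the sign changes at every scale. For elliptic curves, the result reads as follows.

\begin{theorem}\label{thm:curve}
Let $E/\QQ$ be a non-CM elliptic curve. Then
\[
\limsup_{x\to\infty}\frac{\log V_E(x)}{\log x}\ge\frac45 .
\]
\end{theorem}

\begin{remark}
The expected exponent is $1$, which we do not reach. We also do not obtain the exponent $4/5$ for every large $x$, since the proof uses a shortage of sign changes at many scales at once.
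\end{remark}

As a consequence, primes with traces of opposite signs are often close together.

\begin{theorem}\label{thm:gaps}
Let $E/\QQ$ be a non-CM elliptic curve and let $\eps>0$. There are infinitely many pairs of primes $p<p'\le p+p^{1/5+\eps}$ with $a_E(p)a_E(p')<0$.
\end{theorem}

Both statements follow from Theorem \ref{thm:main}, which covers every non-CM newform of even weight and trivial character.

\begin{example*}
For every $\eps>0$ there are arbitrarily large $x$ such that Ramanujan's tau function changes sign more than $x^{4/5-\eps}$ times on the primes up to $x$.
\end{example*}

\subsection{Overview of argument}
Write $\lambda(p)=a_E(p)/\sqrt p$, and suppose that there are few sign changes at every large scale. Then $\lambda(p)$ correlates with a slowly varying function, namely its own sign. The size of this correlation is
\[
\alpha:=\int|u|\,\mu_{ST}(du)=\frac8{3\pi}=0.8488\ldots,
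\]
while $\lambda(p)$ has mean square $1$. Hence the functions $p^{it}$ of low frequency carry at least $\alpha^2$ of the mean square. By a zero density estimate, only a very small set of frequencies contributes. At most $1-\alpha^2$ is left for the high frequencies, and $t$ and $-t$ receive equal shares. So the correlation of $\lambda(p)$ with any one high frequency is at most
\[
z:=\sqrt{(1-\alpha^2)/2}=0.3738\ldots<3/8 .
\]

A sieve identity expresses the correlation of $\lambda(p)$ with $p^{it}$ through products of correlations at smaller primes, where the same $t$ is a relatively higher frequency. If all but the last factor of each product are at most $3/8$, the identity is a contraction with ratio $0.81$. We use this once to extend the bound $3/8$ to all frequencies. We then use it again to show that the low frequencies carry at most $0.81^2$ of the mean square. Since $0.81<\alpha$, this is a contradiction.

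The comparison of a sieve-weighted signed sum with its Sato--Tate absolute mass comes from the work of Fouvry and Michel \cite{FM} on Kloosterman sums. Sieves have also been used before to control zeros near the line $\Re s=1$; see for example \cite{MMT}.

Section \ref{sec:inputs} lists the analytic estimates that we need. Granting these, we prove the sieve identity in Section \ref{sec:sieve} and the main theorem in Section \ref{sec:signs}. Sections \ref{sec:zeros} and \ref{sec:level} prove the estimates, and Appendix \ref{app} computes the constant $0.81$.

\subsection{Conventions}
The letter $p$ always denotes a prime, and $P^-(n)$ is the least prime factor of $n$, with $P^-(1)=\infty$. We write $d_k(n)$ for the $k$-fold divisor function, $y_+=\max(y,0)$, and $\widehat g(t)=\int g(v)e^{-itv}\,dv$. The Lebesgue measure of $\Omega\subset\RR$ is $|\Omega|$, and
\[
\|F\|_\Omega^2:=\frac1{2\pi}\int_\Omega|F(t)|^2\,dt .
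\]
The parameter $U$ is large, and $o(1)$ refers to $U\to\infty$. Implied constants may depend on the form and on fixed parameters such as $\tau$ and $A,B,C\ge1$, but not on $t$ or on the interval $J$.

\section{Number-theoretic inputs to sign changes}\label{sec:inputs}

Fix a non-CM holomorphic newform $f$ of even weight at least $2$, with arbitrary level and trivial character. Its normalized Hecke eigenvalues $\lambda(n)$ are real, and $|\lambda(n)|\le d_2(n)$ by Deligne's theorem. Put $L(s,f)=\sum\lambda(n)n^{-s}$. We also fix $\tau$ with $1/2<\tau<4/5$, and we set
\[
T:=e^{\tau U},\qquad P:=\exp(U^{9/10}),\qquad \eta:=7/15 .
\]

\begin{definition}
A \emph{window of order $B$ at $U$} is an interval $J\subset[U,U+1]$ with $|J|\ge U^{-B}$. For such $J$ we put $D:=U^{B+1}$ and choose a smooth function $0\le w_J\le1$ supported in $J$. We require that $w_J=1$ except within $1/D$ of the endpoints of $J$, and that $w_J^{(j)}\ll_jD^j$.
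\end{definition}

For a compactly supported function $w$ and an interval $J$, define
\[
S(w,t):=\sum_p\frac{\lambda(p)\log p}{p^{1+it}}\,w(\log p),\qquad S(J,t):=S(\one_J,t).
\]
If $J$ is a window, the prime number theorem shows that replacing $\one_J$ by $w_J$ or $w_J^2$ changes this sum by $O(1/D)=o(|J|)$. The same is true of the two sums in the next lemma.

\begin{lemma}\label{lem:ST}
If $J$ is a window of order $B$ at $U$, then
\[
\sum_{\log p\in J}\frac{|\lambda(p)|\log p}p=(\alpha+o(1))|J|,\qquad
\sum_{\log p\in J}\frac{\lambda(p)^2\log p}p=(1+o(1))|J| .
\]
\end{lemma}

\begin{proof}
By Newton and Thorne \cite{NT}, every symmetric power of $f$ is cuspidal automorphic. So for each $\ell\ge1$ there is $c_\ell>0$ with
\[
\sum_{p\le x}\lambda(p^\ell)\ll_\ell x\exp(-c_\ell\sqrt{\log x}).
\]
This is an instance of \cite[Theorem 5.13]{IK}. The deduction is written out for elliptic curves in \cite[Theorem 2.3]{GKPPS}, and it is the same for $f$.

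At an unramified prime, $\lambda(p^\ell)$ is the $\ell$th Chebyshev polynomial of the second kind evaluated at $\lambda(p)/2$. Taking linear combinations and summing by parts, we obtain for each fixed polynomial $Q$ that
\[
\sum_{\log p\in J}\frac{Q(\lambda(p))\log p}p=|J|\int Q\,d\mu_{ST}+O(U^{-B-1}).
\]
This gives the second formula. The first follows because $|u|$ has polynomial minorants and majorants on $[-2,2]$ that are arbitrarily close to it.
\end{proof}

We need four more unconditional estimates. The first is a Bessel inequality. It is a form of the Hal\'asz--Montgomery inequality for primes used in \cite{MR16}, and it matters here that the constant is $1$.

\begin{proposition}\label{prop:bessel}
Let $\Omega\subset[-2\exp(U^{5/4}),2\exp(U^{5/4})]$ satisfy $|\Omega|\le U^C$. Uniformly in $\Omega$ and in complex numbers $b_p$,
\[
\Biggl\|\sum_{U\le\log p\le U+1}\frac{b_p\log p}{p^{1+it}}\Biggr\|_\Omega^2\le(1+o(1))\sum_{U\le\log p\le U+1}\frac{|b_p|^2\log p}p .
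\]
\end{proposition}

The next two come from the zeros of $L(s,f)$.

\begin{proposition}\label{prop:few}
Given $A$ and $B$, there is $C$ with the following property. For every window $J$ of order $B$ at $U$, there is a set $\Omega\subset[-T,T]$ with $|\Omega|\le U^C$ and
\[
\|S(w_J,\cdot)\|_{[-T,T]\setminus\Omega}\ll U^{-A}.
\]
\end{proposition}

\begin{proposition}\label{prop:low}
There is $h_0>0$, depending only on $f$, with the following property. If $U$ is large in terms of $B$, then $|S(J,t)|\le|J|/3$ for every window $J$ of order $B$ at $U$ and every $|t|\le e^{h_0U}$.
\end{proposition}

The last one gives level of distribution $\eta$ for $\lambda(n)n^{-it}$ on integers without small prime factors.

\begin{proposition}\label{prop:level}
Uniformly for $|t|\le2T$, $1\le d\le e^{\eta U}$ and intervals $J\subset[U,U+1]$, we have
\[
\sum_{\substack{\log(dm)\in J\\P^-(m)>P}}\frac{\lambda(m)}{m^{1+it}}\ll_AU^{-A}.
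\]
\end{proposition}

\section{A sieve identity for Hecke eigenvalues}\label{sec:sieve}

Our sieve weight is the truncated von Mangoldt function of \cite{GY}. For a squarefree integer $n=p_1\cdots p_k$, it is
\[
\sum_{d\mid n}\mu(d)(\eta U-\log d)_+=W(\log p_1,\dots,\log p_k),
\]
where
\[
W(v_1,\dots,v_k):=\sum_{H\subset\{1,\dots,k\}}(-1)^{\#H}\Bigl(\eta U-\sum_{i\in H}v_i\Bigr)_+ .
\]
Let $J$ be a window of order $B$ at $U$, and put
\[
c(v_1,\dots,v_k):=w_J(v_1+\dots+v_k)\,\frac{v_1+\dots+v_k}{\eta U}\,\frac{W(v_1,\dots,v_k)}{v_1\cdots v_k}.
\]
Given $A$, set $\Delta:=U^{-A-B-10}$. In the sums and maxima below, the $v_i$ run over the grid $\{\log P+j\Delta:j=0,1,2,\dots\}$. We call $I(v):=(v,v+\Delta]$ the \emph{cell} of a grid point $v$, and we write
\[
c^*(v_1,\dots,v_{k-1}):=\max_{v_k>v_{k-1}}|c(v_1,\dots,v_k)| .
\]

\begin{proposition}\label{prop:identity}
For $|t|\le2T$ we have
\begin{equation}\label{eq:identity}
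S(w_J,t)=-\sum_{k\ge2}\ \sum_{v_1<\dots<v_k}c(v_1,\dots,v_k)\prod_{i=1}^kS(I(v_i),t)+O(U^{-A}).
\end{equation}
Moreover, for large $U$,
\begin{equation}\label{eq:mass}
\sum_{k\ge2}\ \sum_{v_1<\dots<v_{k-1}}\Bigl(\frac{3\Delta}8\Bigr)^{k-1}c^*(v_1,\dots,v_{k-1})\le0.81 .
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition \ref{prop:level} and partial summation in $m$, and sum trivially over $d$. This gives
\[
\sum_{P^-(dm)>P}\mu(d)(\eta U-\log d)_+\,\frac{\lambda(d)\lambda(m)}{(dm)^{1+it}}\,w_J(\log dm)\,\frac{\log dm}{\eta U}\ll U^{-A}.
\]
Group the terms according to $n=dm$. Each $n$ contributes $O(Ud_4(n)/n)$. The integers $n$ with two prime factors, equal or not, whose logarithms lie in one cell therefore contribute
\[
\ll U\sum_{n'\le e^{U+1}}\frac{d_4(n')}{n'}\sum_{v\le U+1}\Biggl(\sum_{\log p\in I(v)}\frac1p\Biggr)^2\ll U^6\Delta .
\]
Every other $n$ is a product $p_1\cdots p_k$ of primes from distinct cells, and its contribution is
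\[
c(\log p_1,\dots,\log p_k)\prod_{i=1}^k\frac{\lambda(p_i)\log p_i}{p_i^{1+it}} .
\]
The terms with $k=1$ add up to exactly $S(w_J,t)$.

For $k\ge2$, replace each argument $\log p_i$ of $c$ by the left endpoint of its cell. We have $k\le U$ and $w_J'\ll D$. Also $|W|\le2^kU$, and $W$ is $2^k$-Lipschitz in each variable. So the replacement changes $c$ by $O(2^k\Delta DU^2/\prod_i\log p_i)$, and the total error is
\[
\ll\Delta DU^2\sum_{n\le e^{U+2}}\frac{d_4(n)}n\ll\Delta DU^6\le U^{-A}.
\]
This proves \eqref{eq:identity}. The inequality \eqref{eq:mass} does not involve $f$, and it is proved in Appendix \ref{app}.
\end{proof}

We record three facts about the nonzero terms of \eqref{eq:identity}. They follow from $v_1+\dots+v_k\in J$ and $k\ge2$.
\begin{enumerate}
\item[(a)] We have $U^{9/10}\le v_i\le U$ for all $i$. Thus $I(v_i)$ is a window of order $2(A+B+10)$ at $v_i$, and $2T\le\exp(v_i^{5/4})$.
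\item[(b)] We have $v_i\le(U+1)/2\le2U/3$ for $i<k$.
\item[(c)] Once $v_1,\dots,v_{k-1}$ are fixed, the cells $I(v_k)$ lie in an interval of length $|J|+\Delta$.
\end{enumerate}

\section{Sign changes for Sato--Tate}\label{sec:signs}

Let $V_f(x)$ be the number of sign changes of $(\lambda(p))_{p\le x}$, after its zero terms are deleted. Here is the general form of our result.

\begin{theorem}\label{thm:main}
Let $f$ be a non-CM holomorphic newform of even weight at least $2$ and trivial character. For every $\eps>0$ there are arbitrarily large $x$ with $V_f(x)>x^{4/5-\eps}$.
\end{theorem}

If the theorem is false, we can choose $\tau\in(1/2,4/5)$ so that the following holds.

\begin{assumption}\label{ass}
There is $\tau_0\in(0,\tau)$ such that $V_f(x)\le x^{\tau_0}$ for all large $x$.
\end{assumption}

We first show that this forces much of the mean square of $\lambda(p)$ onto a few low frequencies.

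\begin{lemma}\label{lem:energy}
Under Assumption \ref{ass}, for every $B$ there is $C$ with the following property. For every window $J$ of order $B$ at $U$, there is a set $\Omega\subset[-T,T]$ with $|\Omega|\le U^C$ and
\[
\|S(w_J,\cdot)\|_\Omega\ge(\alpha-o(1))|J|^{1/2}.
\]
\end{lemma}

\begin{proof}
There is a step function $g$, equal to $\pm1$ on $J$ and to $0$ elsewhere, such that $g(\log p)\lambda(p)=|\lambda(p)|$ whenever $\log p\in J$. By Assumption \ref{ass}, we may take $g$ to have $O(e^{\tau_0U})$ discontinuities.

Fix a Schwartz function $\phi$ such that $\widehat\phi$ is supported in $[-1,1]$, with $0\le\widehat\phi\le1$ and $\widehat\phi(0)=1$. Let $g_T$ be the convolution of $g$ with $v\mapsto T\phi(Tv)$. If $v$ is at distance $y$ from the nearest discontinuity, then $g_T(v)-g(v)\ll(1+Ty)^{-2}$. Extending the sum from primes to integers, we find that
\[
\sum_{\log p\in J}\frac{\log p}p\,|g_T(\log p)-g(\log p)|\ll\frac{Ue^{\tau_0U}}T=o(|J|).
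\]
Lemma \ref{lem:ST} now gives $S(w_Jg_T,0)=(\alpha+o(1))|J|$. On the other hand, Fourier inversion, Cauchy--Schwarz and Plancherel's theorem give
\[
|S(w_Jg_T,0)|=\Biggl|\frac1{2\pi}\int_{-T}^T\widehat g(t)\,\widehat\phi(t/T)\,S(w_J,-t)\,dt\Biggr|\le|J|^{1/2}\,\|S(w_J,\cdot)\|_{[-T,T]}.
\]
The lemma follows from Proposition \ref{prop:few} with $A=B$.
\end{proof}

This leaves little room for the high frequencies.

\begin{lemma}\label{lem:high}
Under Assumption \ref{ass}, if $J$ is a window of order $B$ at $U$ and $2T\le|t|\le\exp(U^{5/4})$, then $|S(J,t)|\le(z+o(1))|J|$.
\end{lemma}

\begin{proof}
Write $w=w_J$, let $\Omega$ be as in Lemma \ref{lem:energy}, and let $K=[t-DU,t+DU]$. The sets $\Omega$, $K$ and $-K$ are disjoint. Since $\lambda(p)$ is real, $|S(w,\cdot)|$ is an even function. Proposition \ref{prop:bessel} and Lemma \ref{lem:ST} therefore give
\[
\|S(w,\cdot)\|_\Omega^2+2\|S(w,\cdot)\|_K^2\le(1+o(1))|J| .
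\]
Hence $\|S(w,\cdot)\|_K\le(z+o(1))|J|^{1/2}$. Now
\[
S(w^2,t)=\frac1{2\pi}\int\widehat w(\xi)\,S(w,t-\xi)\,d\xi .
\]
The range $|\xi|>DU$ contributes $o(|J|)$, because $\widehat w(\xi)\ll_j(D/|\xi|)^j$ for every $j$. By Cauchy--Schwarz, the remaining range contributes at most $|J|^{1/2}\|S(w,\cdot)\|_K$. Since $S(J,t)=S(w^2,t)+o(|J|)$, the lemma follows.
\end{proof}

The sieve identity carries this bound down to all frequencies.

\begin{proposition}\label{prop:all}
Under Assumption \ref{ass}, if $U$ is large in terms of $B$, then $|S(J,t)|\le\frac38|J|$ for every window $J$ of order $B$ at $U$ and every $|t|\le\exp(U^{5/4})$.
\end{proposition}

\begin{proof}
For $h>0$, define
\[
Z(h):=\sup_B\ \limsup_{U\to\infty}\ \sup_{J,t}\frac{|S(J,t)|}{|J|},
\]
where $J$ runs over the windows of order $B$ at $U$ and $e^{hU}\le|t|\le\exp(U^{5/4})$. Lemma \ref{lem:ST} shows that $Z(h)$ is finite, and Lemma \ref{lem:high} shows that $Z(4/5)\le z$.

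Suppose that $Z(h)\le z$, and put $h'=2h/3$. We claim that $Z(h')\le z$. Fix $B$, and let $J$ be a window of order $B$ at $U$. Lemma \ref{lem:high} covers $|t|\ge2T$, so let $e^{h'U}\le|t|\le2T$. Apply \eqref{eq:identity} with $A=B+1$, and consider a nonzero term.

For $i<k$, fact (b) gives $|t|\ge e^{hv_i}$. Since $Z(h)<3/8$, fact (a) then gives $|S(I(v_i),t)|\le3\Delta/8$ for large $U$. For the last factor we have $|t|\ge e^{h'v_k}$, so $|S(I(v_k),t)|\le(Z(h')+o(1))\Delta$. Both bounds are uniform in $k$ and the $v_i$. Summing over $v_k$ by (c) and then using \eqref{eq:mass}, we get
\[
|S(w_J,t)|\le0.81\,(Z(h')+o(1))(|J|+\Delta)+O(U^{-B-1}).
\]
Thus $Z(h')\le\max(z,\,0.81Z(h'))$. As $Z(h')$ is finite, the claim follows.

The function $Z$ is nonincreasing, so finitely many such steps give $Z(h_0)\le z<3/8$. The remaining range $|t|\le e^{h_0U}$ is covered by Proposition \ref{prop:low}.
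\end{proof}

A second use of the identity, this time in mean square, completes the argument.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that Assumption \ref{ass} holds. Take $J=[U,U+1/2]$ and $B=1$. Let $\Omega$ and $C$ be given by Lemma \ref{lem:energy}, and apply \eqref{eq:identity} with $A=C$. The error term then has norm $o(1)$ on $\Omega$.

Fix $v_1<\dots<v_{k-1}$, and consider
\[
F(t):=\sum_{v_k>v_{k-1}}c(v_1,\dots,v_k)\,S(I(v_k),t).
\]
By (a) and (c), either this vanishes, or it has the form $\sum b_p(\log p)p^{-1-it}$ with $\log p\in[U',U'+1/2+\Delta]$ for some $U'\ge U^{9/10}$. The coefficients satisfy $|b_p|\le c^*(v_1,\dots,v_{k-1})|\lambda(p)|$. Since $|\Omega|\le(U')^{2C}$ and $T\le\exp((U')^{5/4})$, we may apply Proposition \ref{prop:bessel} and Lemma \ref{lem:ST} at $U'$. They give
\[
\|F\|_\Omega\le(1+o(1))\,c^*(v_1,\dots,v_{k-1})\,|J|^{1/2},
\]
uniformly in $k$ and the $v_i$.

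By Proposition \ref{prop:all}, each factor $S(I(v_i),t)$ with $i<k$ has modulus at most $3\Delta/8$ on $\Omega$. The triangle inequality and \eqref{eq:mass} now yield
\[
\|S(w_J,\cdot)\|_\Omega\le(0.81+o(1))|J|^{1/2}.
\]
This contradicts Lemma \ref{lem:energy}, because $\alpha>0.84$.
\end{proof}

\begin{proof}[Proof that Theorem \ref{thm:main} implies Theorems \ref{thm:curve} and \ref{thm:gaps}]
By modularity \cite{BCDT}, we have $a_E(p)=\lambda(p)\sqrt p$ for a non-CM newform of weight $2$. This gives Theorem \ref{thm:curve}.

Each sign change gives a pair of primes $p<p'$ with traces of opposite signs, and the open intervals $(p,p')$ are disjoint. If Theorem \ref{thm:gaps} failed for some $\eps\in(0,4/5)$, there would be $O(y^{4/5-\eps})$ of these pairs with $y<p\le2y$. Summing dyadically would give $V_E(x)\ll x^{4/5-\eps}$, contrary to Theorem \ref{thm:curve}.
\end{proof}

\section{Zeros of modular \texorpdfstring{$L$}{L}-functions}\label{sec:zeros}

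We turn to the estimates of Section \ref{sec:inputs}, starting with Propositions \ref{prop:few} and \ref{prop:low}. Write $\rho=\beta+i\gamma$ for the nontrivial zeros of $L(s,f)$. For $H\ge2$, let $N(\sigma,H)$ count those with $\beta\ge\sigma$ and $|\gamma|\le H$. A unit interval in $[-H,H]$ contains $O(\log H)$ ordinates.

\subsection{A zero density estimate}
The next lemma is a routine consequence of known large value theorems, and we claim no novelty for it; compare \cite{Co}. We give the proof because we can afford to lose only powers of $\log H$ near $\sigma=1$.

\begin{lemma}\label{lem:density}
There is an absolute constant $C_0$ such that, for every $\eps>0$ and uniformly in $\sigma\le1$,
\[
N(\sigma,H)\ll_\eps H^{(5/2+\eps)(1-\sigma)}(\log H)^{C_0}.
\]
\end{lemma}

\begin{proof}
This is trivial for $\sigma\le3/5$. So let $\sigma>3/5$, and by symmetry count only zeros with $\gamma\ge0$. Put $X=H^{1/10}$ and $Y=H^{5/4}$. Let $G(s)$ be the sum of the terms $n\le X$ in the Dirichlet series of $1/L(s,f)$. Then $L(s,f)G(s)=1+\sum_{n>X}b_nn^{-s}$ with $|b_n|\le d_4(n)$. For each zero that we count, Mellin inversion gives
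\[
e^{-1/Y}+\sum_{n>X}b_ne^{-n/Y}n^{-\rho}=\frac1{2\pi i}\int_{(1/2-\beta)}L(\rho+s,f)G(\rho+s)\Gamma(s)Y^s\,ds .
\]

If the right side has modulus at least $1/2$, then
\[
\int_{|v|\le\log^2H}|L(\tfrac12+i\gamma+iv,f)|\,dv\gg\frac{Y^{\sigma-1/2}}{X^{1/2}\log H}.
\]
The approximate functional equation and the mean value theorem give the standard bound $\int_{-2H}^{2H}|L(\frac12+iv,f)|^2\,dv\le H^{1+o(1)}$. So the number of these zeros is at most $H^{1+o(1)}XY^{1-2\sigma}\ll H^{5(1-\sigma)/2}$.

For every other zero, some dyadic block $N<n\le2N$ of the sum on the left has modulus $\gg1/\log H$, with $X\le N\le Y\log^2H$. Expanding $(n/N)^{-\beta}$ in powers of $\log(n/N)$, we find $j\ll\log H$ with
\[
\Biggl|\sum_{N<n\le2N}b_ne^{-n/Y}\Bigl(\log\frac nN\Bigr)^jn^{-i\gamma}\Biggr|\gg\frac{N^\sigma}{\log H}.
\]
At the cost of powers of $\log H$, we may fix $N$ and $j$ and take the ordinates to be $1$-separated. Raise the polynomial to the least power $r\ge1$ with $N^r\ge H^{5/8}$, so that $r\le7$, and split it dyadically again. We are left with a polynomial of length $M$, where $H^{5/8}\le M\ll H^{5/4}\log^2H$. Its coefficients are bounded by $d_{28}(n)$, and it has modulus at least $M^\sigma(\log H)^{-O(1)}$ at each of the $R$ remaining ordinates.

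The mean value theorem and Huxley's theorem \cite[Chapter 9]{IK}, and the theorem of Guth and Maynard \cite[Theorem 1.1]{GM}, give respectively
\begin{align}
R&\ll(M^{2-2\sigma}+HM^{1-2\sigma})(\log H)^{O(1)},\label{eq:mvt}\\
R&\ll(M^{2-2\sigma}+HM^{4-6\sigma})(\log H)^{O(1)},\label{eq:hux}\\
R&\ll(M^{2-2\sigma}+M^{18/5-4\sigma}+HM^{12/5-4\sigma})H^{o(1)}.\label{eq:gm}
\end{align}
The term $M^{2-2\sigma}$ is always acceptable. The other terms in parentheses are at most $H^{5(1-\sigma)/2}$ if we choose among the three bounds as follows.
\begin{itemize}
\item For $\sigma\le7/10$, use \eqref{eq:mvt}.
\item For $\sigma\ge4/5$, use \eqref{eq:hux}.
\item For $7/10<\sigma<4/5$, use \eqref{eq:mvt} if $M\ge H^{15/16}$ and \eqref{eq:gm} otherwise.
\end{itemize}
The factor $H^{o(1)}$ occurs only when $1-\sigma>1/5$, so it is absorbed by $H^{\eps(1-\sigma)}$.
\end{proof}

\subsection{The explicit formula}
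Let $J$ be a window of order $B$ at $U$, and put $\widetilde w(s)=\int w_J(v)e^{sv}\,dv$. For $-2\le\sigma\le0$ and $j\ge0$, integration by parts gives
\[
|\widetilde w(\sigma+i\xi)|\le\kappa_j|J|e^{\sigma U}(1+|\xi|/D)^{-j},
\]
where the $\kappa_j$ are constants and $\kappa_0=1$.

Up to an error $O(e^{-U/2})$ from higher prime powers, $S(w_J,t)$ equals
\[
-\frac1{2\pi i}\int_{(1)}\frac{L'}L(1+it+s,f)\,\widetilde w(s)\,ds .
\]
Move the contour to $\Re s=-5/4$, which crosses no trivial zero. Fix $h\in(0,1)$ and let $|t|\le e^{hU}$. The new integral is $O(e^{-U/2})$, and so is the contribution of the zeros with $|\gamma|>2e^{hU}$. Hence
\begin{equation}\label{eq:explicit}
|S(w_J,t)|\le\kappa_j|J|\sum_{|\gamma|\le2e^{hU}}e^{(\beta-1)U}\Bigl(1+\frac{|\gamma-t|}D\Bigr)^{-j}+O_h(e^{-U/2}).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:few}]
Since $\tau<4/5$, Lemma \ref{lem:density} gives some $\delta>0$ with
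\[
N(1-u,2T)\ll U^{C_0}e^{(2-\delta)uU}\qquad(u\ge0).
\]
Let $C_1$ be a large constant, and put $u_0=C_1(\log U)/U$. Call a zero with $|\gamma|\le2T$ \emph{exceptional} if $1-\beta<u_0$. There are $O(U^{C_0+2C_1})$ exceptional zeros. Let $\Omega$ be the set of $t\in[-T,T]$ within $DU$ of an exceptional ordinate. Then $|\Omega|\le U^C$ for a suitable $C$.

Use \eqref{eq:explicit} with $h=\tau$ and $j\ge2$. The square of the error term has integral $O(Te^{-U})$ over $[-T,T]$. Next, we have $\sum_{|\gamma|\le2T}(1+|\gamma-t|/D)^{-j}\ll DU$. By Cauchy--Schwarz, the square of the sum over the nonexceptional zeros therefore has integral
\[
\ll D^2U\sum_{\substack{|\gamma|\le2T\\1-\beta\ge u_0}}e^{2(\beta-1)U}
\ll D^2U^2\int_{u_0}^\infty N(1-u,2T)e^{-2uU}\,du\ll D^2U^{1+C_0-\delta C_1}.
\]
This is $O(U^{-2A})$ if $C_1$ is large. Finally, the square of the sum over the exceptional zeros has integral $\ll_jU^{2C_0+4C_1}DU^{1-2j}$ over $[-T,T]\setminus\Omega$. This is $O(U^{-2A})$ if $j$ is large.
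\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:low}]
We follow Moreno's argument \cite{Mo}. There are $c_1,c_2>0$, depending only on $f$, such that
\[
N(1-u,H)=0\quad\text{for }u<c_1/\log H,\qquad N(1-u,H)\ll H^{c_2u}\quad\text{for }u\ge0.
\]
The first statement is the classical zero-free region \cite[Chapter 5]{IK}. A possible exceptional real zero is absorbed into $c_1$, since $f$ is fixed. The second is the log-free estimate \cite[Corollary 1.2]{LT} for $u\le1/2$, and it is trivial for $u>1/2$ once $c_2\ge3$.

Let $0<h_0\le1/(4c_2)$ and $H=2e^{h_0U}$. For large $U$,
\[
\sum_{|\gamma|\le H}e^{(\beta-1)U}=U\int_0^\infty N(1-u,H)e^{-uU}\,du\ll U\int_{c_1/\log H}^\infty e^{-uU/2}\,du\ll e^{-c_1/(4h_0)},
\]
with implied constants depending only on $f$. Choose $h_0$ so that the sum is at most $1/4$. Then \eqref{eq:explicit} with $j=0$ gives $|S(J,t)|\le(1/4+o(1))|J|$.
\end{proof}

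\section{The Bessel inequality and the level of distribution}\label{sec:level}

Two inputs remain. The first rests on the zero-free region of $\zeta(s)$, and the second on subconvexity for $L(s,f)$.

\begin{proof}[Proof of Proposition \ref{prop:bessel}]
The Vinogradov--Korobov zero-free region \cite[Theorem 8.29]{IK} contains the region $\Re s\ge1-2U^{-9/10}$, $|\operatorname{Im}s|\le2\exp(U^{4/3})$ for large $U$. Perron's formula therefore gives, uniformly for $|\xi|\le\exp(U^{4/3})$,
\[
\sum_{U\le\log p\le U+1}\frac{\log p}{p^{1-i\xi}}=\int_U^{U+1}e^{i\xi v}\,dv+O(U^{-C-1}).
\]
For $F\in L^2(\Omega)$, put $g(v)=\frac1{2\pi}\int_\Omega F(t)e^{itv}\,dt$. Expanding the square and using this estimate, we get
\[
\sum_{U\le\log p\le U+1}\frac{|g(\log p)|^2\log p}p=\int_U^{U+1}|g(v)|^2\,dv+O\bigl(U^{-C-1}|\Omega|\,\|F\|_\Omega^2\bigr).
\]
By Plancherel's theorem, the right side is at most $(1+O(1/U))\|F\|_\Omega^2$. The proposition is the dual of this inequality.
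\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:level}]
Put $\delta=8/15-2\tau/3$, so that $0<\delta<1/5$. Booker, Milinovich and Ng \cite[Theorem 1.1]{BMN} proved that $L(\frac12+iv,f)\ll|v|^{1/3}\log|v|$ for $|v|\ge2$. Let $J'\subset[U',U'+1]$ be an interval with $(8/15-\delta/2)U\le U'\le U$. Apply Perron's formula, truncated at height $T$, and move to the critical line. For $|t|\le2T$ this gives
\begin{equation}\label{eq:weyl}
\sum_{\log n\in J'}\frac{\lambda(n)}{n^{1+it}}\ll e^{-U'/2}T^{1/3}U^2+T^{-1/2}\ll e^{-\delta U/5}.
\end{equation}

Let $\sum b(r)r^{-s}$ be the product of the inverses of the Euler factors of $L(s,f)$ at the primes $p\le P$. Then $|b(r)|\le d_2(r)$, and the sum in the proposition equals
\[
\sum_r\frac{b(r)}{r^{1+it}}\sum_{\log(drn)\in J}\frac{\lambda(n)}{n^{1+it}} .
\]
If $r\le e^{\delta U/2}$, then \eqref{eq:weyl} applies to the inner sum, because $1-\eta=8/15$. These terms contribute $O(U^2e^{-\delta U/5})$. For larger $r$ we bound the inner sum by $O(U^2)$ and use Rankin's trick:
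\[
\sum_{r>e^{\delta U/2}}\frac{|b(r)|}r\le\exp\Bigl(-\frac{\delta U}{2\log P}\Bigr)\prod_{p\le P}\Bigl(1+\frac{2e}p+\frac{e^2}{p^2}\Bigr)\ll U^6\exp(-\delta U^{1/10}/2).
\]
Both contributions are $O_A(U^{-A})$.
\end{proof}

\appendix
\section{The mass of the sieve weight}\label{app}

Here we prove \eqref{eq:mass}. The first lemma uses Erd\H{o}s's antichain argument for the Littlewood--Offord problem \cite{Er}. Put $s_k=\binom{k-2}{\lfloor(k-2)/2\rfloor}$.

\begin{lemma}\label{lem:W}
Let $0<v_1<\dots<v_k$ with $v_1+\dots+v_k\ge U$.
\begin{enumerate}
\item If $k=2$, then $W=\min(v_1,\eta U)$.
\item If $k\ge3$ and $v_1+\dots+v_{k-1}\le\eta U$, then $W=0$.
\item If $k\ge3$, then $|W|\le s_kv_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) and (2) we have $v_k>\eta U$, because $\eta<1/2$. So only the sets $H\subset\{1,\dots,k-1\}$ contribute, which gives (1). In (2) the positive parts may then be dropped. What remains is an iterated difference of order $k-1\ge2$ of a linear function, so it vanishes.

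For (3), write $v_H=\sum_{i\in H}v_i$. Grouping the sets by their intersection with $\{3,\dots,k\}$, we obtain
\[
W=\int_0^{v_1}\sum_{H\subset\{3,\dots,k\}}(-1)^{\#H}\,\one_{[\eta U-y-v_2,\ \eta U-y)}(v_H)\,dy .
\]
For each $y$, the sets that contribute form an antichain, since $v_i>v_2$ for $i\ge3$. By Sperner's theorem there are at most $s_k$ of them.
\end{proof}

For $k\ge2$ and $0\le y<1/2$, define
\[
M_k(y):=\int\frac{dx_1\cdots dx_{k-1}}{x_2\cdots x_k}.
\]
Here $x_k=1-x_1-\dots-x_{k-1}$, and the integral is over $0<x_1<\dots<x_k$ with $x_1+\dots+x_{k-1}>y$.

\begin{lemma}\label{lem:M}
For $k\ge3$ we have $M_k(y)\le(1+\log(1-y))\log2$.
\end{lemma}

\begin{proof}
Write $M_k=M_k(0)$, so that $M_2=\log2$. Let $\mathbf u$ run over the points $0<u_1<\dots<u_{k-1}$ with sum $1$, and let $d\mathbf u=du_1\cdots du_{k-2}$. Under the substitution $(x_2,\dots,x_k)=r\mathbf u$, the condition $0<x_1<x_2$ becomes $1/(1+u_1)<r<1$. Therefore
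\[
M_k=\int\frac{\log(1+u_1)}{u_1u_2\cdots u_{k-1}}\,d\mathbf u\le M_{k-1}\le\dots\le\log2 .
\]
The substitution $(x_1,\dots,x_{k-1})=r\mathbf u$ gives
\[
M_k-M_k(y)=M_{k-1}\int_0^y\frac{dr}{1-r}=-M_{k-1}\log(1-y).
\]
Hence $M_k(y)\le M_{k-1}(1+\log(1-y))$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mass}]
Suppose that $c^*(v_1,\dots,v_{k-1})\ne0$, and let $v_k$ attain the maximum. Then $U\le v_1+\dots+v_k\le U+1$ and $k\Delta=o(1)$. Take any $x_i\in I(v_i)$ for $i<k$, and put $x_k=U+2-x_1-\dots-x_{k-1}$. We have $v_k<x_k\le v_k+2$, so $x_1<\dots<x_k$. Since every $v_i\ge U^{9/10}$, we also have $1\le\prod_i(x_i/v_i)\le1+o(1)$, uniformly in $k$.

Now apply Lemma \ref{lem:W}, integrate over the cells, and rescale by $U+2$. For $k=2$ this gives
\[
\eta\sum_{v_1}\Delta\,c^*(v_1)\le(1+o(1))\int_0^{1/2}\frac{\min(x,\eta)}{x(1-x)}\,dx=(1+o(1))\Bigl(\log\frac{15}8+\frac7{15}\log\frac87\Bigr)<0.692 .
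\]
For $k\ge3$, using Lemma \ref{lem:M} as well, it gives
\begin{align*}
\eta\sum_{v_1<\dots<v_{k-1}}\Delta^{k-1}c^*(v_1,\dots,v_{k-1})&\le(1+o(1))\,s_k\,M_k\Bigl(\frac{\eta U}{U+2}\Bigr)\\
&\le(1+o(1))\,s_k\Bigl(1-\log\frac{15}8\Bigr)\log2<0.258\,s_k,
\end{align*}
uniformly in $k$. The generating function
\[
\sum_{k\ge2}s_kx^{k-1}=\frac12\Biggl(\sqrt{\frac{1+2x}{1-2x}}-1\Biggr)\qquad(|x|<1/2)
\]
shows that $\sum_{k\ge3}s_k(3/8)^{k-1}=(\sqrt7-1)/2-3/8<0.448$. For large $U$, the left side of \eqref{eq:mass} is therefore at most
\[
\frac{15}7\Bigl(\frac38\cdot0.692+0.448\cdot0.258\Bigr)<0.804 . \qedhere
\]
\end{proof}

\end{document}
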